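\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Seed}{\mathsf{Seed}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\cube}{[-1,1]^n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\ov}{ov}

\title{Optimal Robust Community Detection via Short Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

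\begin{document}
\maketitle

\begin{abstract}
Hopkins, Hua, Mohanty, Rajaraman and Steurer recently proved that the optimal accuracy in the sparse two-community stochastic block model can be approached in nearly-linear time, even if an adversary edits a small constant fraction of the edges.
We give a short proof of their theorem for the full range of parameters.

Our algorithm holds out some edges, runs clipped power iteration on a normalized Bethe Hessian of the rest, and finishes with belief propagation.
Whatever the adversary does, the iteration ends near one of a constant number of vectors that depend only on the labels and the uncorrupted training graph.
A union bound over these vectors lets us treat the held-out edges as fresh.
The proof needs no description of any eigenvector, no degree truncation, and no semidefinite program.
\end{abstract}

\section{Introduction}

A sample $(\sigma,G)$ from the \emph{stochastic block model} $\SBM(n,d,\lambda)$ consists of uniformly random labels $\sigma\in\{\pm1\}^n$ and a graph $G$ on $[n]$.
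Given the labels, each pair $uv$ is an edge independently with probability $p_{uv}=\frac dn(1+\lambda\sigma_u\sigma_v)$.
An estimate $\hat\sigma\in\{\pm1\}^n$ is scored by its \emph{overlap} $\ov(\hat\sigma,\sigma)=\frac1n|\ip{\hat\sigma,\sigma}|$.
We write $\OPT_{d,\lambda}$ for the limit, as $n\to\infty$, of the largest expected overlap of any estimator that sees $G$.

Positive overlap, known as \emph{weak recovery}, is possible exactly above the Kesten--Stigum threshold, that is, when $d\lambda^2>1$ \cite{MNS15,Mas14,MNS18,BLM15}.
Belief propagation (BP) boosts weak recovery to the optimal overlap \cite{MNS16,YP22}.
A separate line of work showed that weak recovery survives adversarial changes to the graph \cite{DdNS21,MRW24}.

\parhead{Optimal accuracy under corruptions}
Hopkins, Hua, Mohanty, Rajaraman and Steurer \cite{HHMRS26} obtained both guarantees at once.
We give a new proof of their main theorem.
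Call a graph $F$ on $[n]$ an \emph{$\eta$-corruption} of $G$ if $|E(F)\triangle E(G)|\le\eta n$.

\begin{theorem}[Main theorem, first proved in \cite{HHMRS26}]
\label{thm:main}
Let $d>1$, $\lambda\in[-1,1]$ and $\eps>0$.
There are $\eta>0$ and a randomized algorithm that maps a graph $F$ to a labeling $\hat\sigma(F)$ in $O((n+|E(F)|)\log^2n)$ arithmetic operations, such that
\[
\E_{(\sigma,G)\sim\SBM(n,d,\lambda)}\ \min_{F\ \text{an $\eta$-corruption of}\ G}\ \E_{\mathrm{coins}}\ \ov(\hat\sigma(F),\sigma)\ \ge\ \OPT_{d,\lambda}-\eps-o(1).
\]
\end{theorem}

The adversary knows $G$ and $\sigma$, and the algorithm tosses its coins after receiving $F$.
This is also the guarantee established for the randomized algorithm of \cite[Theorems~4.2 and~5.1]{HHMRS26}.
Those two theorems take $|\lambda|<1$; our argument covers $\lambda=\pm1$ as well.

\parhead{What is simpler}
The proof in \cite{HHMRS26}, the only earlier one we know, estimates the second eigenvector of the nonbacktracking matrix to arbitrary precision.
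That requires a local description of the eigenvector, an approximate eigenvector of a Bethe Hessian multiplied on both sides by long walk matrices, a degree truncation, a penalized semidefinite program with a fast solver, and a lift from vertices to edges.
We need only a vector with \emph{some} constant correlation with $\sigma$, and all five steps disappear.
Besides standard facts, we use two deep results that \cite{HHMRS26} also use: the location of the nonbacktracking eigenvalues \cite{BLM15} and the uniqueness of the BP fixed point \cite{YP22}.
We do not reprove the results of \cite{HHMRS26} on eigenvector estimation and spectral initialization, which are of independent interest.

\parhead{The algorithm}
Algorithm~1 shows the whole procedure, apart from the weak recovery subroutine $\Seed$ of Section~\ref{sec:list}.
The BP update is
\[
\mathrm{BP}(\{m_i\})=\frac{\prod_i(1+\lambda m_i)-\prod_i(1-\lambda m_i)}{\prod_i(1+\lambda m_i)+\prod_i(1-\lambda m_i)}.
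\]
It maps messages in $(-1,1)$ to a message in $(-1,1)$, even when $|\lambda|=1$, and it ignores messages equal to zero.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: BP initialized on held-out edges}

\smallskip
\textbf{Input:} a graph $F$ on $[n]$, and constants $\delta,a\in(0,1)$ and $r\ge1$.
\begin{enumerate}
\item \emph{Split.} Mark each pair of vertices independently with probability $\delta$, and draw an Erd\H{o}s--R\'enyi graph $Z\sim G(n,d/n)$.
The training graph $F_0$ consists of the unmarked edges of $F$ and the marked edges of $Z$.
\item \emph{Recover weakly.} Compute $y=\Seed(F_0)\in\cube$.
\item \emph{Calibrate and round.} Let
\[
\psi(F,y)=\frac{2}{\delta d\lambda n}\sum_{\text{marked }uv\in E(F)}y_uy_v,
\qquad
s=\frac{a}{\sqrt{\max\{\psi(F,y),a^2\}}}.
\]
Set $\tau_v=\sign(sy_v-U_v)$, with the $U_v$ independent and uniform in $[-1,1]$.
\item \emph{Propagate.} On each directed edge of $F$, set $m^{(0)}_{u\to v}=a\tau_u$ if $uv$ is marked, and $m^{(0)}_{u\to v}=0$ otherwise.
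For $i=1,\dots,r$, set $m^{(i)}_{u\to v}=\mathrm{BP}(\{m^{(i-1)}_{w\to u}:w\sim u,\ w\ne v\})$.
Output $\hat\sigma_v=\sign\mathrm{BP}(\{m^{(r)}_{u\to v}:u\sim v\})$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{Related work}

Robust algorithms whose error rate becomes optimal as $d\lambda^2$ grows appear in \cite{LM22,DHLSS25}.
We describe the work on which our proof draws.

\parhead{Boosting by belief propagation}
Computing a weak estimate with part of the graph removed, and then improving it by BP, is the method of Mossel, Neeman and Sly \cite{MNS16}.
The use of locality to show that BP tolerates edits (Lemma~\ref{lem:stable}) is from \cite{HHMRS26}.
Our contribution is to make the splitting survive corruptions, by showing that the weak estimate has few possible values.
This property is a version of list replicability \cite{DPVV23,CMY23}.
The union bound that exploits it is familiar from adaptive data analysis \cite{DFH+15}.

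\parhead{The Bethe Hessian}
This matrix was proposed for clustering in \cite{SKZ14} and used for robust recovery in \cite{MRW24}, from which we take the count of its negative eigenvalues.
Its outliers are studied in \cite{SZ25,DM26a,DM26b}.
Our test vectors are those that \cite[Lemma~6.5(i)]{HHMRS26} builds from the all-ones vector; we apply the same computation to $\sigma$.
Inequalities in the spirit of Lemma~\ref{lem:bethe} serve as dual certificates in \cite{FM17}, and Chen, Sridharan and Steurer \cite{CSS26} build a low-sensitivity matrix from the Bethe Hessian for private weak recovery.

\parhead{Power iteration with downweighting}
Section~\ref{sec:start} is a stripped-down form of matrix multiplicative weights \cite{AK07}, followed by truncation as in \cite{CW04}.
Traces of matrix powers are used as potentials in robust PCA \cite{JLT20,DKPP23}, and \cite{MRW24} delete vertices on which an eigenvector is large.

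\section{Technical overview}

\parhead{Splitting and the adversary}
Suppose that $y$ correlates with $\sigma$ and was computed without the marked edges.
A marked edge leads to an essentially fresh random vertex, so the value of $y$ there is an independent noisy observation of the label at the near end.
By \cite{YP22}, BP started from such observations is optimal.
As \cite[Section~2]{HHMRS26} point out, corruptions break this argument: the adversary sees all of $G$, and its edits can make $y$ depend on the held-out edges.

\parhead{Key idea: leave the adversary few choices}
The argument still works if $y$ is always close to a member of a constant-size list that is determined by the labels and the \emph{uncorrupted} training graph.
With high probability BP succeeds from all members of the list at once, so it does not matter which one the adversary picks.

\parhead{Why the list is short}
Let $N\succeq0$ be a bounded matrix whose eigenvalues, except the top one, are at most $1-\Omega(1)$.
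Let $\clip$ truncate each coordinate to $[-1,1]$.
An approximate fixed point of $x\mapsto\clip(Nx)$ is essentially determined by one number, its component along the top eigenvector, because the map contracts all other directions.
Discretizing that number gives the list.
Edits may ruin the spectrum of $N$, but they barely change $Nx$ for bounded $x$.
So an approximate fixed point for the corrupted graph is also one for the clean graph.

\parhead{Avoiding the trivial fixed point}
We obtain $N$ by shifting a matrix $M$, the negative of a centered and degree-normalized Bethe Hessian.
Every bounded $x$ with $x^\top Mx=\Omega(n)$ gives a weak estimate of $\sigma$.
Clipped iteration is an ascent method, so it suffices to start it at such a vector.
We find one by power iteration, lowering the weight of the coordinates on which the iterate localizes.

\section{Preliminaries}

\subsection{Notation and matrix facts}

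We write $\|\cdot\|$ for the Euclidean and operator norms, $\one$ for the all-ones vector, and $J=\one\one^\top$.
We set $\sign(0)=1$.
``With high probability'' (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$, all other parameters being fixed.
We use freely that w.h.p.\ the block model has $\ip{\sigma,\one}=o(n)$, $O(n)$ edges, and maximum degree $O(\log n)$.

\begin{fact}[Lieb--Thirring inequality \cite{LT76}]
\label{fact:lt}
If $X,Y\succeq0$ and $q\ge1$ is an integer, then $\Tr(XYX)^q\le\Tr(X^{2q}Y^q)$.
\end{fact}

\subsection{Nonbacktracking matrix and Bethe Hessian}

Let $A$ and $D$ be the adjacency and degree matrices of a graph.
Its \emph{Bethe Hessian} is $H(t)=I-tA+t^2(D-I)$.
Its \emph{nonbacktracking matrix} $B$ is indexed by directed edges, with entry $1$ at $(u\to v,\,v\to w)$ for $w\ne u$, and $0$ elsewhere.

\begin{fact}[Ihara--Bass formula \cite{Bas92}]
\label{fact:ihara}
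For $|t|<1$, $\det(I-tB)=(1-t^2)^{|E|-n}\det H(t)$.
\end{fact}

\begin{fact}[{\cite[Theorem~4]{BLM15}}]
\label{fact:blm}
Let $|\lambda|<1$ and $d\lambda^2>1$.
W.h.p.\ the nonbacktracking matrix of $G$ has one eigenvalue $d+o(1)$ and one eigenvalue $d\lambda+o(1)$, and all others, counted with multiplicity, have modulus at most $\sqrt d+o(1)$.
\end{fact}

\subsection{Broadcast trees and the optimal overlap}

The \emph{broadcast tree} is a Galton--Watson tree with $\mathrm{Poisson}(d)$ offspring and root $o$.
The label $\sigma_o$ is uniform, and each child copies the label of its parent with probability $(1+\lambda)/2$.
A \emph{local statistic} is a function of the labeled ball of some fixed radius around a vertex, bounded by a polynomial in the size of the ball.

\begin{fact}[Local law; see {\cite[Proposition~36]{BLM15}}]
\label{fact:local}
For every local statistic $h$, the average $\frac1n\sum_vh(v)$ over the block model converges in probability to $\E h(o)$ on the broadcast tree.
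\end{fact}

This standard fact holds for all $|\lambda|\le1$.
Breadth-first search couples the balls around two vertices to independent trees, ball sizes have bounded moments, and Chebyshev's inequality applies.

Fix $\delta,a\in(0,1]$.
Let each vertex $u$ at depth $r$ independently \emph{report} $0$ with probability $1-\delta$, and otherwise a random sign with mean $a\sigma_u$.
Let $m_o$ be the posterior mean of $\sigma_o$ given the first $r$ generations of the tree and the reports, and put
\[
\Phi_r=\E|m_o|=\E[\sigma_o\sign m_o].
\]
By Bayes' rule, for $a<1$ one computes $m_o$ by running the BP update up the tree, with each depth-$r$ vertex sending $a$ times its report.

\begin{fact}[Optimality of BP on the tree]
\label{fact:tree}
Let $d>1$.
\begin{enumerate}
\item[(a)] \cite[Theorem~1]{YP22} For $|\lambda|\le1$, the law of $m_o$ has a weak limit as $r\to\infty$ that does not depend on $\delta,a\in(0,1]$. In particular, neither does $\Phi_\infty=\lim_r\Phi_r$.
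\item[(b)] \cite{MNS15}, \cite[Theorem~2.8]{MNS16} For $|\lambda|<1$, we have $\OPT_{d,\lambda}\le\Phi_\infty$. If $d\lambda^2\le1$, then $\OPT_{d,\lambda}=0$.
\end{enumerate}
\end{fact}

The bound $\OPT_{d,\lambda}\le\Phi_\infty$ also holds for $|\lambda|=1$, where $\Phi_\infty$ is the probability that the tree is infinite.\footnote{Let $V_k$ be the set of vertices in components of size at most $k$.
By Fact~\ref{fact:local}, $1-|V_k|/n$ tends to $\Phi_\infty$ as $n\to\infty$ and then $k\to\infty$.
Negating the labels of one such component affects only the non-edges leaving it, and multiplies the likelihood by $1+O_k((1+|\ip{\sigma,\one}|)/n)$.
So $|\E[\sigma_u\sigma_v\mid G]|\le O_k(\E[1+|\ip{\sigma,\one}|\mid G]/n)$ for $u,v\in V_k$ in different components.
Hence every estimator has $\E(\sum_{v\in V_k}\hat\sigma_v\sigma_v)^2=o(n^2)$.}

\section{Optimal recovery from a short list}
\label{sec:boost}

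In this section we deduce Theorem~\ref{thm:main} from the following result, proved in Section~\ref{sec:list}.

\begin{theorem}[Weak recovery with a short list]
\label{thm:list}
Let $|\lambda|<1$ and $d\lambda^2>1$.
There are $a\in(0,1)$ and $C$, depending only on $d,\lambda$, such that the following holds for every small enough $\eta>0$.
There is a randomized algorithm $\Seed$, with outputs in $\cube$ and running time $O((n+|E(F)|)\log^2n)$, such that w.h.p.\ over $(\sigma,G)\sim\SBM(n,d,\lambda)$ there is a list $\mathcal L(\sigma,G)\subset\cube$ of at most $3/\sqrt\eta$ vectors with these properties.
\begin{enumerate}
\item[(i)] Every $y\in\mathcal L$ has $\ip{y,\one}=0$ and $|\ip{y,\sigma}|\ge an$.
\item[(ii)] For every $\eta$-corruption $F$ of $G$, with probability at least $1-\eta$ over its coins, $\Seed(F)$ is within distance $C\sqrt{\eta n}$ of a member of $\mathcal L$.
\end{enumerate}
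\end{theorem}

Let $G_0$ be the training graph that Step~1 would produce from $G$, using the same marks and the same $Z$.
Given $\sigma$, it contains each pair independently with probability $(1-\delta)p_{uv}+\delta d/n$.
Therefore
\[
(\sigma,G_0)\sim\SBM(n,d,(1-\delta)\lambda).
\]
The role of $Z$ is to make the last parameter smaller than $1$ in absolute value.
Given $(\sigma,G_0)$, the states of different pairs (edge of $G$ or not, marked or not) remain independent, and Bayes' rule gives
\begin{equation}
\label{eq:fresh}
\Pr[uv\text{ is a marked edge of }G\mid\sigma,G_0]=
\begin{cases}
(1+O(1/n))\,\delta p_{uv},&uv\notin E(G_0),\\
O(1/n),&uv\in E(G_0).
\end{cases}
\end{equation}
Write $\BP(F,\tau)$ for the output of Step~4.
We need one lemma about BP on the clean graph, and one about its stability.

\begin{lemma}[BP from signs that do not see the marked edges]
\label{lem:clean}
Let $\tau\in\{\pm1\}^n$ be a function of $(\sigma,G_0,U)$ such that $\ip{\tau,\one}/n\to0$ and $|\ip{\tau,\sigma}|/n\to a$ in probability.
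Then $\ov(\BP(G,\tau),\sigma)\to\Phi_{r+1}$ in probability.
\end{lemma}

\begin{lemma}[BP is stable]
\label{lem:stable}
There is $C_r=C_r(d,\lambda)$ such that w.h.p.\ the following holds for all $F,\tau,\tau'$.
If $Q$ contains the endpoints of $E(F)\triangle E(G)$ and all $v$ with $\tau_v\ne\tau'_v$, then $\BP(F,\tau)$ and $\BP(G,\tau')$ differ in at most $C_r\sqrt{|Q|n}$ coordinates.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:tree}(b) we may assume $d\lambda^2>1$.
Choose $\delta\in(0,1)$ with $d(1-\delta)^2\lambda^2>1$, and take $a$ and $\Seed$ from Theorem~\ref{thm:list} for the parameters $d$ and $(1-\delta)\lambda$.
By Fact~\ref{fact:tree}, choose $r$ with $\Phi_{r+1}\ge\OPT_{d,\lambda}-\eps/2$.
We choose $\eta$ last, and the constants in $O(\cdot)$ below do not depend on it.
Let $F=F(\sigma,G)$ attain the minimum in the theorem.

\emph{Every member of the list works.}
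Let $y^1,y^2,\dots$ be the members of $\mathcal L(\sigma,G_0)$, repeated if necessary so that there are $\lfloor3/\sqrt\eta\rfloor$ of them.
(They are zero if no list exists.)
Put $g(x)=a/\sqrt{\max\{x,a^2\}}$, a Lipschitz function with values in $(0,1]$, and define
\[
s_j=g\bigl(\ip{y^j,\sigma}^2/n^2\bigr),\qquad \tau^j_v=\sign(s_jy^j_v-U_v).
\]
By (i), w.h.p.\ $s_jy^j$ is orthogonal to $\one$ and has inner product $\pm an$ with $\sigma$.
It is also the mean of $\tau^j$ over $U$.
So Lemma~\ref{lem:clean} applies to $\tau^j$.
Next, by \eqref{eq:fresh}, given $(\sigma,G_0)$ the statistic $\psi(G,y^j)$ w.h.p.\ has variance $O(1/n)$ and mean
\[
\frac{2}{\delta d\lambda n}\cdot\frac{\delta d}{2n}\bigl(\ip{y^j,\one}^2+\lambda\ip{y^j,\sigma}^2\bigr)+o(1)=\frac{\ip{y^j,\sigma}^2}{n^2}+o(1).
\]
The list has constant size, so w.h.p., for all $j$ simultaneously,
\begin{equation}
\label{eq:all}
\ov(\BP(G,\tau^j),\sigma)=\Phi_{r+1}+o(1)
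\qquad\text{and}\qquad
g(\psi(G,y^j))=s_j+o(1).
\end{equation}

\emph{The actual run is close to one of these.}
The graph $F_0$ is an $\eta$-corruption of $G_0$.
By (ii), with probability at least $1-\eta-o(1)$ the vector $y=\Seed(F_0)$ satisfies $\|y-y^j\|=O(\sqrt{\eta n})$ for some $j$, which we choose without looking at $U$.
W.h.p.\ $\sum_v\deg_G(v)^2=O(n)$ by Fact~\ref{fact:local}, so Cauchy--Schwarz gives
\[
|\psi(F,y)-\psi(G,y^j)|\le O(1/n)\Bigl(\eta n+\sum_v\deg_G(v)\,|y_v-y^j_v|\Bigr)=O(\sqrt\eta).
\]
With \eqref{eq:all}, this yields $|s-s_j|=O(\sqrt\eta)$, and hence $\|sy-s_jy^j\|_1=O(\sqrt\eta\,n)$.
Given everything except $U$, the events $\tau_v\ne\tau^j_v$ are independent, with probabilities $\frac12|sy_v-s_jy^j_v|$.
So w.h.p.\ $O(\sqrt\eta\,n)$ of them occur.
By Lemma~\ref{lem:stable} and \eqref{eq:all}, the output has overlap at least $\Phi_{r+1}-O(\eta^{1/4})$ with probability at least $1-\eta-o(1)$.
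Taking $\eta$ small proves the accuracy bound.

\emph{Running time.}
We sample $Z$ in time $O(n)$ by geometric jumps, giving up in the $o(1)$-probability event that it has more than $dn$ edges.
Only the edges of $F$ and $Z$ need marks.
A round of BP takes linear time if each vertex forms its two products once and divides out one factor per neighbor.
So $\Seed$ dominates the cost.
\end{proof}

\subsection{Analysis of BP}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Condition on $(\sigma,G_0,U)$, which fixes $\tau$.
Replace $\sigma$ by $-\sigma$ if necessary, so that $\ip{\tau,\sigma}\ge0$.
This changes neither the overlap nor the $p_{uv}$, and Fact~\ref{fact:local} holds for both $\sigma$ and $-\sigma$.

Pick independent uniform vertices $o_1,o_2$.
Explore $G$ from them by breadth-first search, revealing every pair that has an endpoint at distance less than $r$ from $o_1$ or $o_2$.
W.h.p.\ this exposes two disjoint trees.
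By Fact~\ref{fact:local}, applied to indicators of finite labeled trees, their joint law converges to that of two independent broadcast trees cut at depth $r$.

For a vertex $u$ at depth $r$, let $n_u^{\pm}$ count the marked edges $uz$ of $G$ such that $z$ is not the parent of $u$ and $\tau_z=\pm1$.
The unrevealed pairs are still independent and still satisfy \eqref{eq:fresh}.
The pairs inside the two trees and the $O(\log n)$ edges of $G_0$ at $u$ contribute $o(1)$ to the expectation of $n_u^\pm$.
So, given the two trees, the $n_u^\pm$ are asymptotically independent Poisson variables with means
\[
\sum_z\frac{1\pm\tau_z}{2}\cdot\frac{\delta d}{n}(1+\lambda\sigma_u\sigma_z)+o(1)=\frac{\delta d}{2}(1\pm a\lambda\sigma_u)+o(1).
\]
This is exactly the law of the numbers of children of $u$ that report $\pm1$ in the depth-$(r+1)$ tree experiment.
The output $\hat\sigma=\BP(G,\tau)$ at $o_i$ is the same function of the tree and these counts as $\sign m_o$ is in that experiment.
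Thus $\sigma_{o_1}\hat\sigma_{o_1}$ and $\sigma_{o_2}\hat\sigma_{o_2}$ converge in law to independent signs of mean $\Phi_{r+1}$.
The first two moments of $\ip{\hat\sigma,\sigma}/n$ therefore tend to $\Phi_{r+1}$ and $\Phi_{r+1}^2$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\mathcal B(v)$ be the ball of radius $r+1$ around $v$ in $G$.
If $\mathcal B(v)$ misses $Q$, the two runs perform the same computation at $v$.
The number of other vertices is at most $\sum_{u\in Q}|\mathcal B(u)|\le(|Q|\sum_u|\mathcal B(u)|^2)^{1/2}$, and w.h.p.\ $\sum_u|\mathcal B(u)|^2\le C_r^2n$ by Fact~\ref{fact:local}.
\end{proof}

\section{Weak recovery with a short list}
\label{sec:list}

We now prove Theorem~\ref{thm:list}.
Here and in Section~\ref{sec:bethe}, $|\lambda|<1$ and $d\lambda^2>1$.
Fix $t$ with
\[
td\lambda>1\qquad\text{and}\qquad dt^2<1,
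\]
which is possible because $1/(d|\lambda|)<1/\sqrt d$.
Note that $|t|<1$, and that $t$ has the sign of $\lambda$.

\begin{definition}[Normalized Bethe Hessian]
For a graph $F$ with degree matrix $D_F$ and Bethe Hessian $H_F(t)$, let
\[
R_F=(I+D_F)^{-1},\qquad M_F=-\frac1{6d}\,R_F\Bigl(H_F(t)+\frac dnJ\Bigr)R_F.
\]
\end{definition}

Multiplying a vector by $M_F$ takes linear time.
Row $v$ of $H_F(t)$ has absolute sum at most $1+2\deg_F(v)$.
So every row of $M_F$ has absolute sum at most $(2+d)/(6d)\le1/2$, and $\|M_F\|\le1/2$ for \emph{every} graph $F$.
If $F$ is an $\eta$-corruption of $G$, then $M_F-M_G$ and $R_F-R_G$ vanish outside the rows and columns of the at most $2\eta n$ endpoints of edits.
For $x\in\cube$, the vector $(M_F-M_G)x$ thus has $\ell_1$ norm at most $4\eta n$ and $\ell_\infty$ norm at most $1$.
Hence
\begin{equation}
\label{eq:edit}
|x^\top(M_F-M_G)x|\le4\eta n,\qquad
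\|(M_F-M_G)x\|\le2\sqrt{\eta n},\qquad
\|(R_F-R_G)x\|\le\sqrt{2\eta n}.
\end{equation}

We use two lemmas, proved in Sections~\ref{sec:bethe} and~\ref{sec:start}.
The first says that $M_G$ has essentially one positive direction.

\begin{lemma}[One positive direction]
\label{lem:bethe}
There is $c=c(d,\lambda)\in(0,1)$ such that for every $\beta>0$, w.h.p.:
\begin{enumerate}
\item[(a)] $x^\top M_Gx\le\frac1n\ip{R_Gx,\sigma}^2+\beta\|x\|^2$ for all $x\in\mathbb R^n$;
\item[(b)] some $w\in\cube$ has $w^\top M_Gw\ge cn$.
\end{enumerate}
\end{lemma}

The second holds for arbitrary matrices, so we can apply it directly to the corrupted graph.

\begin{lemma}[Finding a starting point]
\label{lem:start}
For every $c\in(0,1)$ there is $\alpha\in(0,1/2)$ such that for every $\eta>0$, a randomized algorithm does the following.
Given a symmetric $M$ with $\|M\|\le1/2$, it outputs $x\in\cube$ using $O(\log^2n)$ products with $M$ and $O(n\log^2n)$ other operations.
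If some $w\in\cube$ has $w^\top Mw\ge cn$, then $x^\top Mx\ge2\alpha n$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Take $c$ from Lemma~\ref{lem:bethe}, and take $\alpha$ from Lemma~\ref{lem:start} applied with $c/2$.
Let $\eta\le\min\{c,\alpha\}/8$, and assume the conclusions of Lemma~\ref{lem:bethe} with $\beta=\alpha/4$.
Put $N_F=(1-\alpha)I+M_F$, so that $0\preceq N_F\preceq\frac32I$.
The algorithm $\Seed(F)$ has three steps.
\begin{enumerate}
\item Compute $x$ by applying Lemma~\ref{lem:start} to $M_F$.
\item While $\|\clip(N_Fx)-x\|>\sqrt{\eta n}$, replace $x$ by $\clip(N_Fx)$.
\item Output $y_F(x)=\frac12(I-J/n)R_Fx$, which lies in $\cube$.
\end{enumerate}

\emph{The iteration ascends.}
Let $\phi(x)=x^\top(N_F-I)x=x^\top M_Fx-\alpha\|x\|^2$ and $x^+=\clip(N_Fx)$.
Since $\clip$ is the Euclidean projection onto the cube, $\ip{N_Fx-x,\,x^+-x}\ge\|x^+-x\|^2$.
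Using $N_F\succeq0$,
\[
\phi(x^+)-\phi(x)=2\ip{N_Fx-x,\,x^+-x}+(x^+-x)^\top(N_F-I)(x^+-x)\ge\|x^+-x\|^2.
\]
As $|\phi|\le n$ on the cube, the loop ends within $2/\eta$ steps.
This gives the running time.

Now let $F$ be an $\eta$-corruption of $G$.
By Lemma~\ref{lem:bethe}(b) and \eqref{eq:edit}, $w^\top M_Fw\ge cn/2$.
So with probability at least $1-\eta$ the loop starts with $\phi(x)\ge\alpha n$, and then it ends with $x^\top M_Fx\ge\alpha n$.
By \eqref{eq:edit}, and because $\clip$ is $1$-Lipschitz, the final $x$ belongs to the set
\[
\mathcal X=\bigl\{x\in\cube:\ \|\clip(N_Gx)-x\|\le3\sqrt{\eta n}\ \text{ and }\ x^\top M_Gx\ge\alpha n/2\bigr\},
\]
which depends only on $G$.

\emph{The set $\mathcal X$ has a small cover.}
Let $\xi$ be a unit top eigenvector of $N_G$.
By Lemma~\ref{lem:bethe}(a), all other eigenvalues of $N_G$ lie in $[0,1-\alpha/2]$.
So for $x,x'\in\mathcal X$,
\[
\|x-x'\|\le6\sqrt{\eta n}+\|N_G(x-x')\|\le6\sqrt{\eta n}+\Bigl(1-\frac\alpha2\Bigr)\|x-x'\|+2|\ip{\xi,x-x'}|.
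\]
In particular, $|\ip{\xi,x-x'}|\le\sqrt{\eta n}$ implies $\|x-x'\|\le16\sqrt{\eta n}/\alpha$.
Cover $[-\sqrt n,\sqrt n]$ by at most $3/\sqrt\eta$ intervals of length $\sqrt{\eta n}$.
For each interval that contains $\ip{\xi,x'}$ for some $x'\in\mathcal X$, choose one such $x'$ and put $y_G(x')$ in $\mathcal L$.
The map $y_G$ is $1$-Lipschitz, and $\|y_F(x)-y_G(x)\|\le\sqrt{\eta n}$ by \eqref{eq:edit}.
This proves (ii) with $C=1+16/\alpha$.

\emph{The list correlates with $\sigma$.}
For $x\in\mathcal X$, Lemma~\ref{lem:bethe}(a) gives $\ip{R_Gx,\sigma}^2\ge\alpha n^2/4$.
Centering changes this inner product by at most $|\ip{\sigma,\one}|=o(n)$.
So (i) holds with $a=\sqrt\alpha/5$.
\end{proof}

\section{The positive direction of the normalized Bethe Hessian}
\label{sec:bethe}

We prove Lemma~\ref{lem:bethe}.
All matrices refer to $G$, and $H=H(t)$.
Let $\mathcal I=\{\sigma,\one\}$ if $\lambda>0$, and $\mathcal I=\{\sigma\}$ if $\lambda<0$.
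Put $\mu_\sigma=d\lambda$ and $\mu_\one=d$.
For $f\in\mathcal I$, the number $\theta_f=(1-t^2)(t\mu_f-1)$ lies in $(0,d)$.

\begin{lemma}[Counting negative eigenvalues, as in \cite{MRW24}]
\label{lem:inertia}
W.h.p.\ $H$ has at most $|\mathcal I|$ negative eigenvalues.
\end{lemma}

\begin{proof}
Move $s$ from $0$ to $t$, starting at $H(0)=I$.
Eigenvalues of $H(s)$ change sign only at zeros of $\det H(s)$.
The number that do so is at most $\dim\ker H(s)$, which is at most the order of the zero.
By Fact~\ref{fact:ihara}, these zeros are the reciprocals of the real eigenvalues of $B$ that have the sign of $t$ and modulus at least $1/|t|>\sqrt d$.
By Fact~\ref{fact:blm}, there are at most $|\mathcal I|$ of them, counted with multiplicity.
\end{proof}

\begin{lemma}[Test vectors]
\label{lem:test}
For $f\in\mathcal I$ and a fixed $L\ge2$, put $\beta_L=(dt^2)^{L/2}$.
There is a vector $b_f$, whose entries are given by a local statistic, such that w.h.p.
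\[
\|Hb_f+\theta_ff\|=O(\beta_L\sqrt n),\qquad
\|b_f\|=O(\sqrt n),\qquad
\tfrac1n\ip{b_f,f'}=\mathbb I[f=f']+o(1)\ \text{ for }f'\in\{\sigma,\one\}.
\]
The constants in $O(\cdot)$ do not depend on $L$.
\end{lemma}

\begin{proof}
Let $A^{(j)}$ count nonbacktracking walks of length $j$, with $A^{(0)}=I$.
Prepending a step to a walk gives $A^2=A^{(2)}+D$, and $AA^{(j)}=A^{(j+1)}+(D-I)A^{(j-1)}$ for $j\ge2$.
By induction on $m\ge1$,
\[
H\sum_{j=0}^mt^jA^{(j)}=(1-t^2)I-t^{m+1}A^{(m+1)}+t^{m+2}(D-I)A^{(m)}.
\]
Define $\Delta_j=(A^{(j)}-\mu_fA^{(j-1)})f$ and $b_f=f+\sum_{j=1}^Lt^j\Delta_j$.
Apply the identity to $f$ with $m=L$, and subtract $t\mu_f$ times the case $m=L-1$:
\begin{equation}
\label{eq:residual}
Hb_f+\theta_ff=-t^{L+1}\Delta_{L+1}+t^{L+2}(D-I)\Delta_L.
\end{equation}
On the broadcast tree,
\[
\Delta_j(o)=\sum_{u\text{ at depth }j-1}\Bigl(\sum_{z\text{ child of }u}f_z-\mu_ff_u\Bigr).
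\]
Given the labeled tree down to depth $j-1$, the summands are independent, with mean $0$ and variance $d$.
So the $\Delta_j(o)$ are martingale differences, with $\E\Delta_j(o)^2=d^j$ and $\E[\Delta_L(o)^2\mid\deg o]=d^{L-1}\deg o$.
Therefore the right side of \eqref{eq:residual} has second moment $O((dt^2)^L)$ at $o$.
Moreover, $\E b_f(o)^2=\sum_{j=0}^L(dt^2)^j=O(1)$ and $\E[b_f(o)f'_o]=\E[f_of'_o]=\mathbb I[f=f']$.
Fact~\ref{fact:local} transfers these three estimates to $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bethe}]
(a) Let $X$ and $V$ have columns $b_f/\sqrt n$ and $f/\sqrt n$ for $f\in\mathcal I$, and let $\Theta=\mathrm{diag}(\theta_f)$.
By Lemma~\ref{lem:test}, with errors in operator norm,
\[
HX=-V\Theta+O(\beta_L),\qquad X^\top HX=-\Theta+O(\beta_L).
\]
For large $L$, the form $H$ is thus negative definite on the $|\mathcal I|$-dimensional column space of $X$.
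By Lemma~\ref{lem:inertia}, it is nonnegative on every vector $H$-orthogonal to that space.
Applying this to $x-X(X^\top HX)^{-1}X^\top Hx$ for arbitrary $x$ gives
\[
H\succeq HX(X^\top HX)^{-1}(HX)^\top=-V\Theta V^\top+O(\beta_L)\succeq-\frac dn(J+\sigma\sigma^\top)-O(\beta_L)I.
\]
Add $\frac dnJ$, multiply by $R_G$ on both sides, and take $L$ large in terms of $\beta$.
Since $\|R_G\|\le1$, this proves (a).

(b) Fix a large $L=L(d,\lambda)$.
By Lemma~\ref{lem:test}, w.h.p.\ $b_\sigma^\top Hb_\sigma\le-\theta_\sigma n/2$ and $\ip{b_\sigma,\one}=o(n)$.
So $u=(I+D)b_\sigma$ has $u^\top M_Gu\ge c_1n$ for a constant $c_1>0$.
By Fact~\ref{fact:local}, w.h.p.\ $\|u\|_4^4=O(n)$.
Truncating the entries of $u$ to $[-\Lambda,\Lambda]$ moves it by at most $\|u\|_4^2/\Lambda$, and so changes $u^\top M_Gu$ by $O(n/\Lambda)$.
Take $\Lambda$ to be a large constant, and let $w$ be the truncated vector divided by $\Lambda$.
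\end{proof}

\section{Finding a starting point}
\label{sec:start}

It remains to prove Lemma~\ref{lem:start}.
Choose an integer $K$ with $2(6/K)^{1/4}\le c/8$, and put $\kappa=c^2/(36K)$.
Choose an even integer $q=O(\log n)$ with $n^{1/q}\le(1+c/2)/(1+c/4)$.

\parhead{Algorithm (power iteration with downweighting)}
Start with the diagonal matrix $W_1=I$.
For $k=1,\dots,Kq$, do the following.
\begin{enumerate}
\item Let $N_k=W_k(I+M)W_k$. Compute $z_k=N_k^{q/2}g_k$ for a fresh uniform $g_k\in\{\pm1\}^n$.
\item Let $S_k=\{i:z_{k,i}^2>\|z_k\|^2/(\kappa n)\}$, and let $z'_k$ be $z_k$ with the coordinates in $S_k$ set to zero.
\item Record the candidate $x_k=\sqrt{\kappa n}\,W_kz'_k/\|z_k\|\in\cube$.
\item Obtain $W_{k+1}$ from $W_k$ by multiplying the entries indexed by $S_k$ by $2^{-1/(2q)}$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
One run uses $O(\log^2n)$ products with $M$ and $O(n\log^2n)$ other operations.
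We show that with probability at least $(c/16)^2$, some candidate has $x_k^\top Mx_k\ge c\kappa n/16$.
Keeping the best candidate from $O(\log(1/\eta))$ independent runs then proves the lemma with $\alpha=c\kappa/32$.
Note that $0\prec N_k\preceq\frac32I$, and put $\rho_k=N_k^q/\Tr N_k^q$.

\emph{The signal survives.}
Since $|S_k|\le\kappa n$ and $1-2^{-1/(2q)}\le1/q$, we always have
\[
\|W_kw-w\|^2\le\Tr(I-W_k)\le K\kappa n=c^2n/36.
\]
So $w^\top N_kw\ge w^\top(I+M)w-3\sqrt n\,\|W_kw-w\|\ge\|w\|^2+cn/2$, and $\|N_k\|\ge1+c/2$ for all $k\le Kq+1$.
By the power mean inequality,
\begin{equation}
\label{eq:signal}
\Tr(N_k\rho_k)=\frac{\Tr N_k^{q+1}}{\Tr N_k^q}\ge\Bigl(\frac1n\Tr N_k^q\Bigr)^{1/q}\ge n^{-1/q}\|N_k\|\ge1+\frac c4.
\end{equation}

\emph{Localization is rare.}
Write $\rho_k(S)=\sum_{i\in S}(\rho_k)_{ii}$.
Fact~\ref{fact:lt}, with $X=W_{k+1}W_k^{-1}$ and $Y=N_k$, gives
\[
\Tr N_{k+1}^q\le\bigl(1-\tfrac12\rho_k(S_k)\bigr)\Tr N_k^q.
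\]
This trace starts at most $n(3/2)^q\le e^q$ and never falls below $1$.
Hence $\sum_k\rho_k(S_k)\le2q$.

\emph{A typical round succeeds.}
Choose $k$ uniformly from $\{1,\dots,Kq\}$ and drop the subscript, so that $\E\rho(S)\le2/K$.
Rescaling $z$ affects neither $S$ nor $x$, so take $z=\rho^{1/2}g$.
Given the earlier rounds, $z$ has covariance $\rho$ and $\E z_i^4\le3\rho_{ii}^2$.
In particular, $\E\|z\|^2=1$ and $\E\|z\|^4\le3$.
By Cauchy--Schwarz,
\[
\E\|z-z'\|^2=\E\sum_{i\in S}z_i^2\le\bigl(\E\rho(S)\bigr)^{1/2}\Bigl(\E\sum_i\frac{z_i^4}{\rho_{ii}}\Bigr)^{1/2}\le\sqrt{6/K}.
\]
Put $\nu=x^\top Mx/(\kappa n)$, which is at most $1/2$.
Since $WMW=N-W^2\succeq N-I$ and $\|N-I\|\le1$,
\[
\|z\|^2\nu=z'^\top WMWz'\ge z'^\top(N-I)z'\ge z^\top(N-I)z-2\|z\|\,\|z-z'\|.
\]
Take expectations and use \eqref{eq:signal}:
\[
\frac c8\le\frac c4-2\Bigl(\frac6K\Bigr)^{1/4}\le\E\bigl[\|z\|^2\nu\bigr]\le\frac c{16}+\frac12\bigl(\E\|z\|^4\bigr)^{1/2}\Pr\Bigl[\nu\ge\frac c{16}\Bigr]^{1/2}.
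\]
Therefore $\Pr[\nu\ge c/16]\ge(c/16)^2$, as required.
\end{proof}

\section{AI methodology}

The argument and the text were produced by an AI model, starting from \cite{HHMRS26}.
The proofs have not been formally verified.

\end{document}
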